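\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On Wilson lines at finite transverse separation and the CMS ridge: \\
An exact long-range correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the angular correlation of two outgoing Wilson lines that
start a transverse distance $b$ apart and are joined by a straight gauge
link. For an Abelian gauge field the result is exact in the coupling, in
$b$ and in the rapidity difference $\Delta Y$. The near-side maximum found
by Cherednikov and Stefanis at $b=0$ fades exponentially with $\Delta Y$.
We prove that every $b>0$ gives a double ridge which persists as
$\Delta Y\to\infty$, and we bound the corrections at finite $\Delta Y$.
The ridge vanishes for inclusive events and grows with the radiated
multiplicity above its mean. Its harmonics factorize and, at weak coupling,
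are ordered by mass. In QCD we obtain the ridge of the exclusive soft factor
to all orders in the leading logarithms, and show that its asymptotic width
does not depend on the ground state.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In high-multiplicity $pp$ collisions at the LHC, the CMS Collaboration found
an excess of particle pairs with nearly equal azimuths and with
pseudorapidity differences $2.0<|\Delta\eta|<4.8$ \cite{CMS10}. Later
measurements showed that this ridge has an away-side partner, is dominated
by a $\cos2\Delta\phi$ term, is ordered by particle mass, and involves more
than two particles \cite{ALICE12,ATLAS15,CMS16}.

Let $C$ be the pair distribution, normalized to unit azimuthal average at
each rapidity difference:
\begin{equation}
 C(\Delta Y,\Delta\phi)=1+2\sum_{n\ge1}V_n(\Delta Y)\cos n\Delta\phi .
\label{eq:C}
\end{equation}
We call the correlation \emph{long-range} if some $V_n$ has a nonzero limit
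as $\Delta Y\to\infty$.

Explanations that do without hydrodynamics invoke glasma graphs
\cite{Glasma}, oriented color domains \cite{KL}, strings with a transverse
extension \cite{BP,BBG}, or bremsstrahlung from several sources
\cite{GLVB,BHS,BJSW}. We borrow two ideas from this literature. A common
transverse axis correlates particles that are otherwise independent
\cite{KL,BP}, and a multiplicity cut can select an orientation \cite{BBG}.
These works treat the gluons or hadrons emitted by the sources.

Cherednikov and Stefanis (CS) \cite{CS} proposed instead that the Wilson
lines of the two \emph{detected} particles suffice to produce a ridge,
whatever the ground state. They evaluated the correlator at order $g^2$ with
an Abelian field, and set the transverse separation $b$ of the lines to
zero. For four-velocities
\begin{equation}
 v_i=\frac{m_{Ti}}{m_i}
 \left(\cosh Y_i,\ \beta_i\cos\phi_i,\ \beta_i\sin\phi_i,\ \sinh Y_i\right),
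 \qquad \beta_i=\frac{p_{\perp i}}{m_{Ti}}\in(0,1),
\end{equation}
their result is a function of
$w=v_1\cdot v_2\propto\cosh\Delta Y-\beta_1\beta_2\cos\Delta\phi$ that
behaves like $\ln w$ at large $w$. It has a shallow maximum at
$\Delta\phi=0$. However, the modulation scales as
$\cos\Delta\phi/\cosh\Delta Y$, so it drops by a factor of about 16 across
the CMS window and is not long-range.

Wilson lines with a transverse separation are familiar from
transverse-momentum resummation, where soft radiation is known to generate
even azimuthal harmonics \cite{CGT,CGS,HXYZ}. There the separation lies
between the amplitude and its conjugate, and the azimuth is that of the
recoil. Recent nonperturbative studies treat this geometry at strong
coupling \cite{SS}, and derive bounds on a single Lorentzian cusp
\cite{CGTiz}. To our knowledge, the correlator proposed by CS has not been
evaluated at $b\neq0$, and no long-range ridge has been derived from it.

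Here we do both. Section~\ref{sec:link} defines the gauge-invariant
correlator. In Sec.~\ref{sec:ridge} we solve the Abelian problem, prove that
it has a ridge, and extend the analysis to many particles and to QCD.
Section~\ref{sec:summary} collects the results and their limitations, and
Sec.~\ref{sec:concl} concludes.

\section{Wilson lines joined by a transverse link}
\label{sec:link}

Two rays with different endpoints do not form a gauge-invariant operator, so
we connect them by the shortest path. The contour $\mathcal C$ comes in from
infinity along $-v_2$ to the origin. It then runs straight to $x_1=be$, with
$e=(0,\cos\psi,\sin\psi,0)$, and leaves along $v_1$. For a representation
$R$ of dimension $d_R$, the soft factor is
\begin{equation}
 S=\frac1{d_R}\Big\langle{\rm GS}\Big|\,{\rm tr}\,\mathcal P
 \exp\Big[ig\int_{\mathcal C}dy^\mu A_\mu(y)\Big]\Big|{\rm GS}\Big\rangle ,
\end{equation}
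with time-ordered fields. At $b=0$ this is the configuration of CS. The
single-line factors by which they divide do not depend on the azimuths, and
cancel in Eq.~(\ref{eq:C}).

The model has three further assumptions. The two particles are produced with
independent, uniform azimuths before soft radiation is included. Their
recoil is neglected. The angle $\psi$ is uniformly distributed and is not
observed.

Consider first a free Abelian field, with $\alpha=g^2/4\pi$. The contour is
a classical conserved current,
\begin{equation}
 J^\mu(k)=i\left[e^{ik\cdot x_1}
 \left(\frac{v_1^\mu}{k\cdot v_1}-\frac{e^\mu}{k\cdot e}\right)
 -\left(\frac{v_2^\mu}{k\cdot v_2}-\frac{e^\mu}{k\cdot e}\right)\right].
\label{eq:J}
\end{equation}
Such a current creates a coherent state, and the number $M$ of radiated
quanta is exactly Poisson distributed \cite{Glauber}. Its mean is
\begin{equation}
 N=g^2\int\frac{d^3k}{(2\pi)^3\,2k^0}\,\omega(k_\perp)\,
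 \Theta(H-|\eta|)\sum_{\rm pol}|\varepsilon\cdot J|^2 ,
\label{eq:Ndef}
\end{equation}
where $\eta$ is the rapidity of the quantum and $\omega$ is an acceptance.
The cutoff $H$ will be sent to infinity. In what follows $\omega$ may be any
bounded nonnegative function with compact support in $(0,\infty)$ and
$L=\int\omega\,dk_\perp/k_\perp>0$. The window $\lambda<k_\perp<\mu$ gives
$L=\ln(\mu/\lambda)$.

We weight each pair with the generating function
\begin{equation}
 Z=\sum_Mz^M\,e^{-N}\frac{N^M}{M!}=e^{(z-1)N},\qquad z\ge0,
\label{eq:Z}
\end{equation}
and define $C$ as the normalized average of $Z$ over $\psi$. The value $z=0$
gives the exclusive probability $|S|^2$, and $z=1/2$ gives $|S|$. The value
$z=1$ is the inclusive sum, while $z>1$ favors high multiplicity. For $|S|$
and $|S|^2$, a centered Gaussian ground state with occupation numbers
$\nu(k_\perp)$ is also covered: it replaces $\omega$ by $(1+2\nu)\omega$.

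\section{CMS ridge at finite separation---theoretical considerations}
\label{sec:ridge}

We begin by evaluating $N$. Write $k=k_\perp\hat k$ with
$\hat k=(\cosh\eta,\cos\varphi,\sin\varphi,\sinh\eta)$. The vectors
$\partial_\eta\hat k$ and $\partial_\varphi\hat k$ are orthonormal and
orthogonal to $\hat k$, so they can serve as polarizations. Contracting them
with $v/(k\cdot v)$ gives $k_\perp^{-1}\nabla\ln(\hat k\cdot v)$, where
$\nabla=(\partial_\eta,\partial_\varphi)$. Introduce
\begin{equation}
 x=\varphi-\psi,\qquad \xi=k_\perp b\cos x,\qquad
 \ell_i=\nabla\ln\left[\cosh(\eta-Y_i)-\beta_i\cos(\varphi-\phi_i)\right].
\end{equation}
Each round bracket in Eq.~(\ref{eq:J}) becomes
$k_\perp^{-1}[\ell_i+(0,\tan x)]$. Squaring, we obtain
\begin{align}
 N=\frac{\alpha}{4\pi^2}\int\frac{dk_\perp}{k_\perp}\,\omega
 \int_0^{2\pi}\!d\varphi\int_{-H}^{H}\!d\eta\,\Big\{&
 \ell_1^2+\ell_2^2-2\cos\xi\;\ell_1\!\cdot\ell_2 \nonumber\\
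 &+2(1-\cos\xi)\left[\tan^2x+\tan x\,
 (\ell_1^\varphi+\ell_2^\varphi)\right]\Big\}.
\label{eq:Nexp}
\end{align}
After the $\varphi$ integration, the terms $\ell_i^2$ and $\tan^2x$ no longer
depend on any azimuth.

The other rapidity integrals are elementary. Define
\begin{equation}
 t_i=\arcsin[\beta_i\cos(\varphi-\phi_i)],\qquad
 \rho_i=-\partial_\varphi t_i,\qquad
 T_i=\tanh\tfrac12\left[\eta-Y_i+i\left(\tfrac\pi2+t_i\right)\right].
\end{equation}
Then $|t_i|<\pi/2$, $|\rho_i|\le1$ and
$\ell_i=({\rm Re}\,T_i,\ \rho_i\,{\rm Im}\,T_i)$. For
$|{\rm Im}\,p|,|{\rm Im}\,q|<\pi$ one has
\begin{align}
 \int_{-\infty}^\infty d\eta\left[\tanh\frac{\eta+p}2-\tanh\frac{\eta+q}2
 \right]&=2(p-q),
\label{eq:I1}\\
 \int_{-\infty}^\infty d\eta\left[1-\tanh\frac{\eta+p}2\tanh\frac{\eta+q}2
 \right]&=2(p-q)\coth\frac{p-q}2 .
\label{eq:I2}
\end{align}
The first follows from the primitive $2\ln\cosh$. The second follows from
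the first and the addition theorem for $\tanh$.

Applied to $T_i-\bar T_i$, Eq.~(\ref{eq:I1}) gives
\begin{equation}
 \int d\eta\,\ell_i^\varphi=(\pi+2t_i)\rho_i
 =-\partial_\varphi(\pi t_i+t_i^2).
\label{eq:one}
\end{equation}
For the interference term we use
\[
 2\,\ell_1\!\cdot\ell_2=(1-\rho_1\rho_2)\,{\rm Re}(T_1T_2)
 +(1+\rho_1\rho_2)\,{\rm Re}(\bar T_1T_2).
\]
Take $\Delta Y=Y_1-Y_2>0$. In Eq.~(\ref{eq:I2}), the two products have
$p-q=\Delta Y+i(t_2-t_1)$ and $p-q=\Delta Y+i(\pi+t_1+t_2)$, respectively.
Expanding $\coth(\zeta/2)=1+2\sum_{j\ge1}e^{-j\zeta}$, we find
\begin{equation}
 \int d\eta\,(\ell_1\!\cdot\ell_2-1)=-2\Delta Y
 -2\sum_{j\ge1}e^{-j\Delta Y}
 \left[r_j+(-1)^j\pi(1+\rho_1\rho_2)\sin j(t_1+t_2)\right],
\label{eq:two}
\end{equation}
where
\begin{equation}
 r_j=(1-\rho_1\rho_2)\,h_j(t_1-t_2)+(-1)^j(1+\rho_1\rho_2)\,h_j(t_1+t_2),
 \qquad h_j(t)=\Delta Y\cos jt+t\sin jt .
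\end{equation}

Under $\varphi\to\varphi+\pi$, both $t_i$ and both $\rho_i$ change sign,
while $\cos\xi$ and $\tan x$ are unchanged. The terms with an explicit
factor $\pi$ in Eqs.~(\ref{eq:one}) and (\ref{eq:two}) therefore integrate
to zero. All dependence on $b$ and $\omega$ now enters through $L$ and
\begin{equation}
 \Phi(x)=\int\frac{dk_\perp}{k_\perp}\,\omega(k_\perp)
 \left[1-\cos(k_\perp b\cos x)\right]\ \ge0 .
\end{equation}
With $F(c)=\arcsin^2c$, and up to terms that vanish as $H\to\infty$, we
arrive at the exact decomposition
\begin{align}
 N&=N_0+N_1(\phi_1-\psi)+N_2(\phi_2-\psi)+\mathcal R,
\label{eq:main}\\
 N_i(\delta)&=-\frac{\alpha}{2\pi^2}\int_0^{2\pi}dx\,\Phi(x)\tan x\;
 \partial_xF\big(\beta_i\cos(x-\delta)\big),
\label{eq:Ni}\\
 \mathcal R&=\frac{\alpha}{\pi^2}\sum_{j\ge1}e^{-j\Delta Y}
 \int_0^{2\pi}d\varphi\,[L-\Phi(x)]\,r_j .
\label{eq:R}
\end{align}
Here $N_0$ is independent of the azimuths. The product $\Phi\tan x$ is
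smooth, because $\Phi=O(\cos^2x)$. The one-body terms $N_i$ do not depend on
the rapidities.

The only term that couples the two azimuths is $\mathcal R$. Since
$|h_j(t)|\le\sqrt{\Delta Y^2+\pi^2}$ for $|t|\le\pi$, and since the weights
$1\pm\rho_1\rho_2$ are nonnegative and add up to 2,
\begin{equation}
 |\mathcal R|\le\frac{4\alpha L_b}{\pi}\,
 \frac{\sqrt{\Delta Y^2+\pi^2}}{e^{\Delta Y}-1},\qquad
 L_b=\int_0^{2\pi}\frac{dx}{2\pi}\,|L-\Phi(x)|\le L .
\label{eq:Rbound}
\end{equation}
This bound is uniform in the masses, transverse momenta and azimuths.

At $b=0$ we have $\Phi=0$ and $N_i=0$. The whole azimuthal dependence then
sits in $\mathcal R$ and is of short range. As a check, $N$ must reduce in
this case to the classical expression $(2\alpha L/\pi)(\chi\coth\chi-1)$,
with $\cosh\chi=w$. For $\beta_i\to0$, Eq.~(\ref{eq:R}) indeed sums to
$(2\alpha L/\pi)(\Delta Y\coth\Delta Y-\Delta Y)$.

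From now on $b>0$. The parameter $z$ then has a direct meaning. The plateau
radiated by the link makes $N_0$ grow as
$(\alpha H/\pi^2)\int dx\,\Phi/\cos^2x$, whereas $D=N-N_0$ stays bounded. At
a fixed multiplicity $M=zN_0$, the Poisson weight is proportional to
$e^{-D}(1+D/N_0)^M$, which tends to $e^{(z-1)D}$ as $H\to\infty$. Thus $z$
is the multiplicity in units of its mean.

Equations (\ref{eq:Z}), (\ref{eq:main}) and (\ref{eq:Rbound}) show that $C$
has the limit
\begin{equation}
 C_\infty(\Delta\phi)=\int_0^{2\pi}\frac{d\delta}{2\pi}\,
 f_1(\delta)f_2(\delta-\Delta\phi),\qquad f_i\propto e^{(z-1)N_i},
\label{eq:Cinf}
\end{equation}
as $\Delta Y\to\infty$, where each $f_i$ is normalized to unit average. The
$f_i$ are even and $\pi$-periodic. Hence the limiting harmonics are
\begin{equation}
 V_{2n+1}=0,\qquad V_{2n}=v_{2n}^{(1)}v_{2n}^{(2)},\qquad
 v_{2n}^{(i)}=\int_0^{2\pi}\frac{d\delta}{2\pi}\,f_i(\delta)\cos2n\delta .
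\label{eq:fact}
\end{equation}

To determine the shape of $C_\infty$ we use the reflection argument familiar
from convolutions of symmetric unimodal functions. Let $\kappa$ be odd and
$Q$ even, both continuous and $\pi$-periodic. Suppose that on $(0,\pi/2)$
the function $\kappa$ is nonnegative and not identically zero, and that $Q$
is strictly decreasing there. Then, for $0<\delta<\pi/2$,
\begin{equation}
 \int_0^{2\pi}dx\,\kappa(x)Q(x-\delta)
 =2\int_0^{\pi/2}dx\,\kappa(x)\left[Q(x-\delta)-Q(x+\delta)\right]>0 .
\label{eq:lemma}
\end{equation}
The reason is that $Q$ is a strictly increasing function of $\cos^2x$, and
$\cos^2(x-\delta)-\cos^2(x+\delta)=\sin2x\sin2\delta>0$.

We apply this first to $N_i$. The function $F$ obeys $(1-c^2)F''-cF'=2$,
which implies
\[
 \partial_x^2F(\beta\cos x)=2-(1-\beta^2)F''(\beta\cos x).
\]
The constant drops out against the odd kernel in Eq.~(\ref{eq:Ni}), leaving
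\begin{equation}
 N_i'(\delta)=-\frac{\alpha(1-\beta_i^2)}{2\pi^2}\int_0^{2\pi}dx\,
 \Phi(x)\tan x\;F''\big(\beta_i\cos(x-\delta)\big).
\label{eq:Nprime}
\end{equation}
The Taylor series
\begin{equation}
 F(c)=\sum_{j\ge1}\frac{2^{2j-1}c^{2j}}{j^2\binom{2j}{j}}
\label{eq:Taylor}
\end{equation}
has positive coefficients, so $F''(\beta_i\cos x)$ strictly decreases on
$(0,\pi/2)$. Moreover, $\Phi$ is not identically zero when $b>0$. By
Eq.~(\ref{eq:lemma}), $N_i'<0$ on $(0,\pi/2)$. In words, a charge radiates
most when it moves along the link.

Next let $z\ne1$ and $s={\rm sgn}(z-1)$. The functions $\kappa=-sf_1'$ and
$Q=sf_2$ also satisfy the conditions of Eq.~(\ref{eq:lemma}).
Differentiating Eq.~(\ref{eq:Cinf}) therefore gives our main result:
\begin{equation}
 C_\infty'(\Delta\phi)<0\quad\text{for }0<\Delta\phi<\frac\pi2,
 \qquad
 C_\infty''(0)=-\int_0^{2\pi}\frac{d\delta}{2\pi}\,f_1'f_2'<0 .
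\label{eq:ridge}
\end{equation}
\emph{For every $\alpha>0$, $b>0$ and $z\neq1$, every acceptance, and all
nonzero masses and transverse momenta, the correlation at infinite rapidity
separation has exactly two maxima, at $\Delta\phi=0$ and $\Delta\phi=\pi$.}

The dependence on multiplicity is fixed as well. The derivative
$\partial v_2^{(i)}/\partial z$ is the covariance of $\cos2\delta$ and
$N_i(\delta)$ under the weight $f_i$. Both functions strictly decrease on
$(0,\pi/2)$, so this covariance is positive. Since $v_2^{(i)}=0$ at $z=1$,
the limit of $V_2$ is positive for $z\ne1$ and strictly increases with $z$
for $z>1$.

We now control the approach to this limit. Put
\[
 \epsilon=\frac{4\alpha}{\pi}\,|z-1|\,L_b\sqrt{\Delta Y^2+\pi^2}.
\]
Applying Eq.~(\ref{eq:Rbound}) to $C$ and to its normalization gives
\begin{equation}
 \left|\ln\frac{C}{C_\infty}\right|\le\frac{2\epsilon}{e^{\Delta Y}-1}.
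\label{eq:err1}
\end{equation}
The even harmonics converge twice as fast. Under $\phi_2\to\phi_2+\pi$ one
has $r_j\to(-1)^jr_j$. Split $(z-1)\mathcal R=R_{\rm e}+R_{\rm o}$ into the
terms with even and odd $j$, so that
$|R_{\rm e}|\le\epsilon/(e^{2\Delta Y}-1)$ and
$|R_{\rm o}|\le\epsilon/(2\sinh\Delta Y)$. The even part
$C_{\rm e}=\frac12[C(\Delta\phi)+C(\Delta\phi+\pi)]$ is the normalized
average of $f_1f_2\,e^{R_{\rm e}}\cosh R_{\rm o}$. Using
$0\le\ln\cosh R_{\rm o}\le R_{\rm o}^2/2$, we get
\begin{equation}
 \left|\ln\frac{C_{\rm e}}{C_\infty}\right|\le
 \frac{2\epsilon}{e^{2\Delta Y}-1}+\frac{\epsilon^2}{8\sinh^2\Delta Y}.
\label{eq:err2}
\end{equation}
At $\Delta Y=4.8$ the right-hand side is below $0.0032\,X+0.018\,X^2$, where
$X=|z-1|\alpha L_b/\pi$.

Azimuthal derivatives of $r_j$ grow only polynomially in $j$, so $C$
converges together with its derivatives. Also, $C$ is even in $\Delta\phi$
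by reflection symmetry. By Eq.~(\ref{eq:ridge}), $\Delta\phi=0$ is thus a
strict local maximum of $C$ itself for all sufficiently large $\Delta Y$.

The size of the effect follows from the Fourier series of $N_i$. Inserting
the binomial expansion of $\cos^{2j}x$ into Eq.~(\ref{eq:Taylor}) gives
$F(\beta\cos x)={\rm const}+\sum_{n\ge1}A_n\cos2nx$, with
\begin{equation}
 A_n(\beta)=\sum_{j\ge n}\frac{[(j-1)!]^2\,\beta^{2j}}{(j-n)!\,(j+n)!}.
\end{equation}
We also need
\begin{equation}
 \int_0^{2\pi}\frac{dx}{2\pi}\,[1-\cos(y\cos x)]\tan x\,\sin2nx
 =(-1)^{n-1}\tau_n(y),\qquad
 \tau_n(y)=2n\int_0^y\frac{dy'}{y'}\,J_{2n}(y').
\end{equation}
Both sides vanish at $y=0$. Their $y$ derivatives agree after one
integration by parts in $x$ and use of Bessel's integral. Equation
(\ref{eq:Ni}) becomes
\begin{equation}
 N_i(\delta)=\frac{2\alpha}{\pi}\sum_{n\ge1}(-1)^{n-1}n\,A_n(\beta_i)\,
 \Lambda_n\cos2n\delta,\qquad
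 \Lambda_n=\int\frac{dk_\perp}{k_\perp}\,\omega\,\tau_n(k_\perp b).
\label{eq:Fourier}
\end{equation}
For $n=1$ we have $A_1=\sum_j\beta^{2j}/[j(j+1)]$ and
$\tau_1=1-2J_1(y)/y>0$. Hence
\begin{equation}
 v_2=(z-1)\frac{\alpha}{\pi}
 \left[1-\frac{m^2}{p_\perp^2}\ln\Big(1+\frac{p_\perp^2}{m^2}\Big)\right]
 \Lambda_1+O(\alpha^2).
\label{eq:v2}
\end{equation}
Mass functions of this type also occur in the soft azimuthal coefficients of
heavy-quark pairs \cite{CGT,CGS}. The bracket increases monotonically,
starting as $p_\perp^2/2m^2$ and saturating at 1.

Since $\tau_n=O(y^{2n})$, the ridge is infrared finite. For a window with
$\lambda b\ll1\ll\mu b$, the identity $\tau_1=1-J_0-J_2$ gives
$\Lambda_1\simeq\ln(\mu b/2)+\gamma_E-\frac12$. The ridge therefore comes
from quanta that resolve the link.

The solution extends to any number of particles. Place charges $q_j$, with
$\sum_jq_j=0$, at distinct points along the direction $e$, and let each
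piece of the link carry the accumulated charge. The current is
$\sum_jq_jX_j$, where
$X_j=ie^{ik\cdot x_j}[v_j/(k\cdot v_j)-e/(k\cdot e)]$. Neutrality implies
\[
 \Big|\sum_jq_j\,\varepsilon\cdot X_j\Big|^2
 =-\sum_{i<j}q_iq_j\,|\varepsilon\cdot(X_i-X_j)|^2 ,
\]
so $N$ is a sum of the pair functions (\ref{eq:main}). When all rapidity
differences are large, the azimuths are again independent at fixed $\psi$.
Particle $j$ has the one-body term (\ref{eq:Fourier}), with $\Lambda_n$
replaced by $\Lambda_n^{(j)}=-\sum_{i\ne j}q_iq_j\Lambda_n(b_{ij})$.

At fixed separations $b_{ij}$, the four-particle cumulant \cite{BDO} is then
\begin{align}
 c_2\{4\}&=\big\langle e^{2i(\phi_1+\phi_2-\phi_3-\phi_4)}\big\rangle
 -\big\langle e^{2i(\phi_1-\phi_3)}\big\rangle
  \big\langle e^{2i(\phi_2-\phi_4)}\big\rangle
 -\big\langle e^{2i(\phi_1-\phi_4)}\big\rangle
  \big\langle e^{2i(\phi_2-\phi_3)}\big\rangle\nonumber\\
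 &=-v_2^{(1)}v_2^{(2)}v_2^{(3)}v_2^{(4)} .
\label{eq:c24}
\end{align}
For large $\mu$, $\Lambda_1^{(j)}=q_j^2\ln\mu+O(1)$ is positive. By
Eq.~(\ref{eq:v2}), $c_2\{4\}$ is then negative at weak coupling for $z\ne1$.

We finally turn to QCD, for two lines and $z=0$. Here we rely on the
renormalization theorem for Wilson lines \cite{Pol,BNS,KR}, continued to
Minkowski space as usual. It states that a line without self-intersections
or lightlike segments renormalizes multiplicatively. Apart from the coupling
and a length-dependent factor, each cusp contributes a factor that depends
only on its angle $\chi$, with anomalous dimension
\begin{equation}
 \Gamma(\chi,\alpha_s)=\frac{\alpha_sC_R}{\pi}(\chi\coth\chi-1)
 +O(\alpha_s^2).
\end{equation}
The counterterms are local. They are the same in every state that looks like
the vacuum at short distances.

Our contour has two cusps, each between the spacelike link and a timelike
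ray. Their angles obey $\cosh\chi_i=\pm iu_i$, where
\begin{equation}
 u_i=\frac{p_{\perp i}}{m_i}\cos\delta_i,\qquad\delta_i=\phi_i-\psi .
\end{equation}
\emph{Neither angle involves a rapidity.} Writing $\chi=y\pm i\pi/2$ with
$\sinh y=u$, we find
\begin{equation}
 {\rm Re}\,(\chi\coth\chi)=y\tanh y
 =\frac{u\,{\rm arcsinh}\,u}{\sqrt{1+u^2}}\equiv G(u)
 =u^2-\tfrac23u^4+\dots
\end{equation}
Hold the infrared regulator and the distant closure of the contour fixed,
and vary the scale $\mu$ at which these two cusps are resolved. Up to an
azimuth-independent factor, the evolution from a reference scale $\mu_0$
gives
\begin{equation}
 |S(\mu)|^2=e^{-a[G(u_1)+G(u_2)]}\,B_\mu,\qquad
 a=\frac{2C_R}{\pi}\int_{\mu_0}^\mu\frac{d\mu'}{\mu'}\,\alpha_s(\mu').
\label{eq:RG}
\end{equation}
The factor $B_\mu$ is $|S(\mu_0)|^2$ times the exponential of the
$O(\alpha_s^2)$ terms of the evolution. It contains all dependence on
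$\Delta Y$ and on the state.

This provides an independent check of the Abelian solution. Through order
$\beta^4$, the harmonics of $G(u)$ are $(\beta^2/2+\beta^4/6)\cos2\delta$
and $-(\beta^4/12)\cos4\delta$. They agree with the coefficients $A_1$ and
$-2A_2$ of the logarithm in Eq.~(\ref{eq:Fourier}).

Two consequences follow from Eq.~(\ref{eq:RG}). First, take the
leading-logarithmic limit in the perturbative vacuum: $\alpha_s(\mu_0)\to0$
with $a$, $\mu_0b$, $\lambda b$ and $\Delta Y\neq0$ fixed. Then $B_\mu\to1$,
and $C$ is given by Eq.~(\ref{eq:Cinf}) with $f_i\propto e^{-aG(u_i)}$.
Because $G$ increases with $|u|$, Eq.~(\ref{eq:lemma}) applies. The double
ridge (\ref{eq:ridge}) therefore holds for every $a>0$, with a profile that
does not depend on $\Delta Y$.

Second, take any state of the above kind, and any closed, bounded interval
of $\Delta Y>0$. Assume only that $|S(\mu_0)|$ is continuous and nonzero for
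these kinematics. As $\mu\to\infty$, asymptotic freedom makes $a$ diverge
while $\int\alpha_s^2\,d\mu'/\mu'$ converges. Thus $B_\mu$ tends uniformly
to a continuous positive function $B$.

The exponent in Eq.~(\ref{eq:RG}) vanishes only at the four points
$\delta_1,\delta_2\in\{\pm\pi/2\}$, and is quadratic near them. By Laplace's
method, each $\delta_i$ becomes Gaussian about these points, with variance
$m_i^2/(2ap_{\perp i}^2)$. The two points with $\delta_1=\delta_2$ form a
near-side peak, which contains asymptotically at least a fraction
$\min B/(2\max B)$ of all pairs. The other two form an away-side peak of the
same width. Expanding $\cos2n\Delta\phi$ about the peaks gives
\begin{equation}
 V_{2n}=1-\frac{n^2}{a}\left(\frac{m_1^2}{p_{\perp1}^2}
 +\frac{m_2^2}{p_{\perp2}^2}\right)+o(1/a),
\label{eq:univ}
\end{equation}
uniformly on the chosen interval. The leading terms depend neither on
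$\Delta Y$ nor on the state.

\section{Summary of results and discussion}
\label{sec:summary}

Our findings and their scope are as follows.
\begin{itemize}
\item
Equations (\ref{eq:main})--(\ref{eq:R}) solve the Abelian problem for all
$b$, all $\Delta Y>0$ and all couplings. They contain the short-range effect
studied by CS as the case $b=0$. For $b>0$ they give a long-range double
ridge, Eq.~(\ref{eq:ridge}), with the error bounds (\ref{eq:err1}) and
(\ref{eq:err2}). The shape of $C_\infty$ stated in Eq.~(\ref{eq:ridge})
survives averaging over $b$ with a positive weight.

\item
Several qualitative features of the data come out of the same formula: a
dominant second harmonic at weak coupling, its factorization at fixed $b$,
a smaller $|v_2|$ for heavier particles at equal $p_\perp$, and a negative
four-particle cumulant. The ridge is a selection effect. It is absent from
the inclusive sum, and at weak coupling $V_2\propto(z-1)^2$. It therefore
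also appears when radiation is vetoed.

\item
CS argued that the correlation should be insensitive to the ground state.
For $|S|^2$ we have established two precise versions of this statement. In
the Abelian theory, the ridge exists in all the Gaussian states of
Sec.~\ref{sec:link}. In QCD, its asymptotic width (\ref{eq:univ}) is state
independent under the stated assumptions.

\item
CS also asked whether the ridge signals entanglement of the two particles.
In this model it does not. At large $\Delta Y$ the azimuths are independent
once the classical angle $\psi$ is given, so the correlation has a common
classical cause.

\item
Our QCD results are weaker than the Abelian ones. They concern $z=0$ only,
and we have not bounded the nonlogarithmic non-Abelian corrections uniformly
as $\Delta Y\to\infty$. Since $a$ grows only as $\ln\ln\mu$,
Eq.~(\ref{eq:univ}) is a statement about the Wilson-line correlator and not
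an estimate for LHC kinematics.

\item
We do not claim a quantitative description of the data, and we have made no
fit. The straight link is an assumption of the model, and recoil and
hadronization are omitted. The Abelian solution gives no long-range odd
harmonics, and its $|v_2|$ saturates at large $p_\perp$. The measured third
harmonic and the decrease of $v_2$ at large $p_\perp$ \cite{ATLAS15,CMS16}
require further dynamics.
\end{itemize}

\section{Conclusions}
\label{sec:concl}

Two Wilson lines do produce a long-range ridge, provided that they start at
different transverse points. The link between them is invariant under boosts
along the beam, so each particle responds to its direction in the same way
at every rapidity. We have derived the resulting correlation exactly for an
Abelian field, and in the leading-logarithmic and asymptotic regimes of the
exclusive soft factor in QCD. The main open problem is the multiplicity
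dependence in the non-Abelian theory, where the emitted gluons radiate in
turn.

\end{document}
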